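# Percolation and chain statistics in correlated sequential adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the correlated sequential adsorption model of Pastor-Satorras and Rubí, in which each particle arrives at a random displacement ξ from an adsorbed one and then rolls by the ballistic rules. In two dimensions we prove that a percolating phase exists. If displacements longer than a particle radius are rare enough, the jammed layer has exactly one infinite cluster of touching particles, and the finite clusters have exponentially decaying diameters. For Gaussian displacements of small width σ, the fraction of particles outside the infinite cluster is at most $Ce^{-1/32\sigma^2}$. In one dimension we find the exact decay length of the chain distribution for every finite σ, namely $\ell_c=1/\ln E\lceil|\xi|\rceil$ in units of the diameter. We also give asymptotically sharp bounds on the jamming coverage as $\sigma\to0$.

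## I. Introduction

Colloidal particles that stick irreversibly to a surface form layers whose structure records the way they arrived [1,2]. In random sequential adsorption, a particle that lands on an earlier one is discarded. In the ballistic model (BM) it rolls downhill and is kept if it reaches the substrate [3,4]. The BM is solvable on a line [3], and Penrose proved a law of large numbers and a central limit theorem for it in the plane [5].

Rolling creates contacts, and attraction makes them more frequent. One way to represent attraction is to give rolling events an extra weight. This generalized BM is solvable on a line [6,7], and simulations in the plane show a percolation threshold [8]. Pastor-Satorras and Rubí [9] instead aimed each particle at a Gaussian displacement, of width σ, from an adsorbed one. Their simulations on a line gave chain lengths with an exponential tail at small σ, and a decay described as super-exponential at large σ. In the plane they found a spanning cluster for $\sigma\lesssim2.4$. We know of no proof that either planar model percolates. The percolation theorems for equilibrium hard discs [10] use the Gibbs property, and they connect discs that are close without touching.

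Our aim is to prove percolation of exact contacts in the model of Ref. [9], and to determine its chain statistics on a line. The planar problem is not a simple perturbation of the connected layer at $\sigma\to0$. For every $\sigma>0$, new clusters keep nucleating ahead of the growing layer and compete with the old ones. One has to show that they merge.

We show that every stretch of interface between two clusters offers, at some moment, a uniformly positive chance that a particle bridges it. The argument is related in spirit to the merging of clusters by sprinkling [11]. Here, however, there is no independent sprinkling, and the bridges must come from the dynamics itself.

Section II defines the model. Section III states and proves the results, first on the line and then in the plane. Section IV discusses what remains open.

## II. Model

We take the particle diameter as the unit of length and identify a particle with the projection of its center. The substrate is the whole line or plane, and initially there is one particle, at the origin.

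At each step, one of the $n$ adsorbed particles is chosen uniformly. If it is at $x$, a trial particle is dropped above $x+\eta$, where $\eta=\xi\hat{\mathbf n}$ and $\hat{\mathbf n}$ is an independent, uniformly oriented unit vector. In Ref. [9], ξ is a centered Gaussian of variance $\sigma^2$. We allow any law with a density.

Let $d(p)$ be the distance from $p$ to the nearest center, and call $p$ *available* if $d(p)\ge1$. A trial at an available point is adsorbed there. Any other trial rolls. Its height is $\sqrt{1-d^2}$, so it follows the steepest ascent of $d$: it moves away from the closest point of the convex hull of its nearest centers. It is adsorbed when $d=1$, and rejected if it comes to rest before that. Rolling displaces a particle by at most 4 (Lemma 1 of Ref. [5]). Each step uses a fresh choice of $x$ and $\eta$.

Two particles *touch* if their distance is exactly 1. Connected sets of touching particles are *clusters*, or *chains* on the line. A *nucleus* is a particle that touches no earlier one. Every nucleus after the first comes from a trial with $|\xi|\ge1$.

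The *rate* of an event is $n$ times its conditional probability at the next step. Let $K(W)$ be the largest number of centers that a translate of the set $W$ can hold. Summing over the chosen particle gives, for any set $S$ of displacements,

$$
\text{rate of trials landing in } W \text{ with } \eta\in S\ \le\ K(W)\,P(\eta\in S). \tag{1}
$$

The letters $c,C$ denote positive constants that may change from line to line.

## III. Results

### A. Adsorption in 1+1 dimensions

Let $P_L(\ell)$ be $1/L$ times the expected number of final chains that have exactly $\ell$ particles and have their leftmost center in $[0,L]$. Put $G(x)=P(\eta>x)$ and

$$
\mu=E\lceil|\xi|\rceil=2\sum_{k\ge0}G(k),\qquad
u=\sum_{k\ge1}E(|\xi|-k)_+,\qquad
u'=\frac1\mu E\big[|\xi|-1;\ 1<|\xi|<2\big].
$$

**Theorem 1.** *Suppose that η has a positive density and $E|\xi|^3<\infty$.*

*(a) There are $c,C,L_0$, depending on the law of ξ, such that for all $\ell\ge1$ and $L\ge L_0$,*

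$$
c\,\mu^{-\ell}\le P_L(\ell)\le C\mu^{-\ell}. \tag{2}
$$

*(b) Almost surely, every limit point θ of the finally covered fraction of $[0,L]$, as $L\to\infty$, satisfies*

$$
\frac{u'}{1+u}\le1-\theta\le\frac{u}{1+u}. \tag{3}
$$

*Proof.* Let $w$ be the rightmost center, and write the centers as $w-d_k$, with $d_0=0$ and $d_k\ge k$. Trials land beyond $w+x$ at rate $\sum_kG(x+d_k)$. For $x=0$ this rate lies between $1/2$ and $\mu/2$.

A trial at $w+J$ with $J>0$ moves the rightmost center to $w+\max(1,J)$, and no other trial moves it. We call such a trial a *record*. Whatever the past, the next record satisfies

$$
E(J-1)_+\le u,\qquad E[J-1;\,1<J<2]\ge u',\qquad P(1<J<2)\ge\frac{P(1<|\xi|<2)}{\mu}. \tag{4}
$$

Also $EJ^2\le C$, because $P(J>x)\le2\sum_kG(x+k)$. If the rightmost chain has at least $n$ particles, they send trials into $(w,w+1]$ at rate at least $P(0<\eta\le n)$. Hence

$$
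P(J\le1)\ge P(|\xi|\le n)/\mu. \tag{5}
$$

*Coverage.* After $i$ records the rightmost center is at $i+\sum(J-1)_+$. Each record opens a gap of length $(J-1)_+$, and this gap is never filled if $J<2$. Equation (4) and the strong law for martingale differences of bounded variance give (3).

*Lower bound in (2).* Consider a record with $1<J<2$, followed by $\ell-1$ records with $J\le1$ and one more with $1<J<2$. This creates a chain of $\ell$ particles that can never grow. By (4) and (5), the sequence has conditional probability at least

$$
c\,\mu^{-\ell}\prod_{n\ge1}P(|\xi|\le n),
$$

and the product is positive. By Markov's inequality, the expected number of records that start in $[0,L-2]$ is at least $cL$. Summing over them gives the bound.

*Upper bound in (2).* Almost surely, no new nucleus is at an integer distance from an earlier particle. So each chain has a single nucleus and is an unbroken row at all times.

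Suppose that a chain of $\ell\ge3$ particles has its leftmost center in $[k,k+1)$. Then after the first arrival in $I=[k+1,k+\ell-1]$, every adsorption in $I$ must extend the row already there.

Let this row have $n$ particles in $I$. Let its right end $w$ be at distance $D\ge3$ from the right end of $I$. Put

$$
T(x)=\sum_{j\ge0}G(x+j),\qquad t=T(n)+T(D-1).
$$

An extension to the right needs a trial in $(w,w+1]$. By (1), such trials have rate at most $\frac12+G(D-1)\le\frac12+t$. A trial in $(w+1,w+D-1)$ creates a nucleus and spoils the event. The row alone sends such trials at rate

$$
\sum_{j=0}^{n-1}\big[G(j+1)-G(j+D-1)\big]\ge\frac{\mu-1}2-t .
$$

Given that one of these two things happens, the extension therefore has probability at most $(1+2t)/\mu$. The same holds on the left.

Start a process at 1. On any side with $D\ge3$, multiply it by $\mu/(1+2t)$ at each extension and by 0 at each spoiling trial. Stop it if the required event fails. This is a nonnegative supermartingale.

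The event requires at least $\ell-7$ such extensions. Along them, $\sum t\le3\sum_{j\ge1}T(j)<\infty$. So the event has probability at most $C\mu^{-\ell}$, and we sum over $k$. ∎

Thus the tail is exponential for every finite σ, with

$$
\ell_c=1/\ln E\lceil|\xi|\rceil .
$$

For the Gaussian, $\ell_c\sim1/\ln\sigma$ as $\sigma\to\infty$. The fast decay seen at large σ in Ref. [9] is therefore not asymptotically super-exponential.

As $\sigma\to0$, both sides of (3) are asymptotic to $E(|\xi|-1)_+$, so

$$
1-\theta\sim\sqrt{2/\pi}\;\sigma^3e^{-1/2\sigma^2}.
$$

At $\sigma=0.5$, tabulated Gaussian integrals turn (3) into $0.9915\le\theta\le0.9921$. This lies inside the simulated range $0.9918\pm0.0005$ [9]. At $\sigma=1$ we get $\mu\simeq1.3656$ and $\ell_c\simeq3.21$. This is larger than the estimate $2.48\pm0.05$ of Ref. [9], and we have not identified the cause of the difference.

### B. Adsorption in 2+1 dimensions

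Put $\varepsilon=P(|\xi|\ge1/2)$. If $\varepsilon=0$ the layer is a single cluster, so we assume $\varepsilon>0$.

**Theorem 2.** *There are absolute constants $\varepsilon_0>0$ and $C$ such that, if $\varepsilon\le\varepsilon_0$, the final layer almost surely has exactly one infinite cluster. Moreover:*

*(a) In any square of side $L\ge1/\varepsilon$, the expected number of particles outside the infinite cluster is at most $C\varepsilon^{1/4}L^2$.*

*(b) The probability that a given unit disc meets a finite cluster of diameter greater than $s$ is at most $C'e^{-c's}$, where $c',C'>0$ depend only on ε.*

For the Gaussian, $\varepsilon\le e^{-1/8\sigma^2}$, so the theorem applies to all sufficiently small σ.

Write $B(x,r)$ for an open disc and $B(x)=B(x,1)$. The *exclusion disc* of a particle $x$ is $B(x)$, and its *circle* is $\partial B(x)$. In this subsection $c,C$ are absolute constants, and $\varepsilon\le1/2$.

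#### 1. Adsorption rates

Part (c) of the first lemma is the analogue of Lemma 2 of Ref. [5].

**Lemma 1.**

*(a) A set of available points of total length $s$ on the circles receives a particle at rate at least $s/4\pi$.*

*(b) Let $v$ be an available point on the circles of $x_1$ and $x_2$, where $|x_1-x_2|<2$. Then a particle is adsorbed at $v$ at rate at least $\gamma/4\pi$, where $\gamma=\arccos(|x_1-x_2|/2)$.*

*(c) If $d(p)=1$, particles are adsorbed within distance 1 of $p$ at rate at least $1/144$.*

*Proof.* (a) If $v\in\partial B(x)$ is available, then $x$ is the unique nearest center along the open segment from $x$ to $v$. So a trial from $x$ in that direction with $|\xi|<1/2$ rolls straight to $v$.

(b) Draw the triangle $x_1vx_2$ with $v$ above the base $x_1x_2$, and let $m$ be the midpoint of the base. The angle at $x_1$ is γ. Trials from $x_1$ within this angle and with $|\xi|<1/2$ land inside the triangle. We show that they roll to $v$.

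Let $p\ne v$ lie in the half-triangle $x_1mv$, and let $x\ne x_1$ be a nearest center to $p$. The affine function $|\cdot-x|^2-|\cdot-x_1|^2$ is positive at $x_1$, nonnegative at $v$, and nonpositive at $p$. Hence it is nonpositive at $m$, so $x$ lies in the closed disc with diameter $x_1x_2$. The part of that disc above the base lies in $B(v)$, which contains no center. So $x$ is on or below the base line. The other half-triangle is symmetric.

A trial inside the triangle therefore keeps moving away from the base. It cannot cross the other two sides, because near them the motion is radial from $x_1$ or $x_2$. Since $d<1$ in the triangle except at $v$, it ends at $v$.

(c) Let $p\in\partial B(x)$. If the available arc of this circle through $p$ spans at least $10^\circ$, use (a). Otherwise the circle enters an exclusion disc at each end of the arc, and these two discs are distinct. They cover arcs of half-angles $\gamma_1$ and $\gamma_2$.

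If both half-angles were below $5^\circ$, the two centers would be at distances between $2\cos5^\circ$ and 2 from $x$, in directions less than $20^\circ$ apart. They would then be closer than 1. So (b) applies at one end with $\gamma\ge5^\circ$. ∎

A square that contains a particle and an available point contains a point with $d=1$. By (c), a particle is then adsorbed nearby at step $t$ with probability at least $c/t$. Hence every bounded region eventually has no available point, almost surely.

#### 2. Geometry of an interface

Suppose that the particles are colored red and blue, and give each circle the color of its particle. A *junction* is an available point lying on both a red and a blue circle. A particle adsorbed there touches both colors. A junction is a *δ-junction* if the two centers can be chosen at most $2-\delta$ apart.

The rate in Lemma 1(b) vanishes for tangent circles, so we also allow one preparatory adsorption. A configuration is *δ-ready at $z$* if one of the following holds.

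- The disc $B(z,20)$ contains a δ-junction.
- It contains a set of available points of total length at least δ, each on exactly one circle, with the following property. Adding a particle at any one of these points, with the color of that circle, produces a δ-junction in $B(z,20)$.

**Lemma 2.** *There is an absolute $\delta>0$ with the following property. Add finitely many colored centers one at a time, at mutual distances at least 1. Suppose that*

- *every center in $B(z,30)$ touches an earlier center of its own color;*
- *no point of $B(z,30)$ is available at the end;*
- *both colors occur in $\overline B(z,2)$.*

*Then the configuration is δ-ready at $z$ at some stage.*

*Proof.* Take $z=0$.

**Step 1. At some stage there is a junction in $\overline B(0,4)$.**

When $y$ is added, call *tiles* the components of the previously available part of $\overline B(y)$. No earlier exclusion disc fits inside $\overline B(y)$. So a tile has connected complement, and hence connected boundary. This boundary lies on the circles of $y$ and of earlier centers.

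Suppose that no junction ever occurs in $\overline B(0,4)$. Then every tile meeting $\overline B(0,2)$ has a boundary of a single color. If two tiles meet, a common point lies on the circle that created the earlier tile and on both boundaries, so their colors agree.

Finitely many tiles cover the connected set $\overline B(0,2)$, so they all have the same color. But each center in that disc lies on the boundary of one of its own tiles, on a circle of its own color. This contradicts the presence of both colors.

**Step 2. A limiting sequence.**

Suppose that the lemma is false. For each $n$, take a sequence $S_n$ that satisfies the hypotheses but is never $1/n$-ready. Discard the centers outside $\overline B(0,40)$. Along a subsequence, the number of centers and their colors are constant and their positions converge.

At a given stage of the limiting sequence, put $O=\{d>1\}$. We use the following terms.

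- The boundary $\partial O$ is a finite union of closed circular arcs of positive length, the *exposed arcs*.
- A *piece* is a maximal connected union of exposed arcs of one color.
- A *contour* is a connected component of $\partial O$.
- A *cusp* is a point of $\partial O$ where a red and a blue circle are tangent.

At a point where two circles are tangent, only those two circles can have exposed arcs. These arcs come in pairs, each pair bounding a thin wedge of $O$.

The following three facts hold within $B(0,15)$, and also with the colors exchanged.

**(i)** *A limit of junctions of $S_n$ is a cusp. Red and blue pieces meet only at cusps.*

Let junctions $v_n$ converge to $v$. Since $S_n$ is not $1/n$-ready, the two limiting circles are tangent at $v$. Place their centers vertically above and below $v$. In $S_n$, a narrow wedge between the two circles starts at $v_n$, and we may assume that it opens to the right.

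Any other center at distance 1 from $v$ lies within $30^\circ$ of the horizontal. Near $v$, the discs of those on the left miss the wedge, because $v_n$ is outside them and the wedge leads away from them.

Suppose that some lie on the right. Near $v$, the boundary of the union of their discs is a graph over the vertical axis, with slope less than 1. This graph crosses the wedge in a connected available set that meets both its red side and its blue side. That set contains a junction involving a center on the right. The two centers of this junction are at most $\sqrt3+o(1)$ apart, which is a contradiction. So there is no center on the right, and $v$ is a cusp.

Now let red and blue exposed arcs meet at $e$. If two circles are tangent at $e$, it is a cusp. If not, the centers at distance 1 from $e$ lie in an open half-plane. Near $e$, the boundary of the available set of $S_n$ is then a continuous graph with points of both colors. So junctions converge to $e$, and the first assertion applies.

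**(ii)** *If $q$ lies on a red exposed arc, every blue piece that meets $B(q)$ stays in $\overline B(q)$.*

Otherwise the piece contains points on both sides of $\partial B(q)$. Move $q$ slightly along its arc to a point $y$ that lies on no other circle, is not at distance 2 from a center, and is not at distance 1 from an available intersection of two circles. Only finitely many points are excluded.

Then $\partial B(y)$ crosses a blue circle transversally, at a point whose distance from every other center exceeds 1. These conditions are stable under small perturbations. So $S_n$ is δ-ready for some fixed δ and all large $n$, a contradiction.

**(iii)** *Just before a red center $y$ is added, it either lies on a red exposed arc or lies in the convex hull of the red centers that it touches.*

Let $y_n$ be the corresponding center of $S_n$. Let $P_n$ be the component containing $y_n$ of the available part of the red circles.

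If the diameter of $P_n$ does not tend to zero, a subsequential limit contains a red exposed arc through $y$. If it tends to zero and $P_n$ contains a junction for infinitely many $n$, then $y$ is a cusp by (i), and again lies on such an arc.

In the remaining case $P_n$ shrinks to $y$ and meets no blue circle. The component of the available part of $\overline B(y_n,1/2)$ containing $y_n$ has connected boundary, as in Step 1, so this boundary is $P_n$. Take a point of the component at which $d$ is largest. It is a local maximum of $d$, so it lies in the convex hull of its nearest centers. Their circles meet the component, so they are red. Passing to the limit gives (iii).

**Step 3. Components next to a cusp are small.**

Call a component of $O$ a *pocket* if its boundary contains a cusp in $B(0,12)$.

A contour containing such a cusp $m$ lies in $\overline B(m)$. Indeed, by (ii) the pieces through $m$ lie in that disc. If a piece in the disc meets another piece, they do so at a cusp, where they have arcs leaving in the same direction. The first arc enters $B(m)$, since $m$ is not a center. So the second arc enters it too, and (ii) applies again.

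Next, consider a contour contained in $\overline B(q)$, where $q$ is available. Every exclusion disc lies in the unbounded component of its complement. An even number of arcs meet at each vertex, so every arc of the contour lies on a closed curve.

It follows that any component of $O$ bordered by this contour is a bounded component of the complement of the contour. It therefore lies in $B(q)$ and has connected boundary. In particular, a pocket with cusp $m$ lies in $B(m)$. We also obtain the following statement.

**(iv)** *Let $q\in B(0,8)$ lie on a red exposed arc. Let $O'$ be a component of $O$ that is not a pocket and is bordered by a blue arc meeting $B(q)$. Then only blue arcs border $O'$, and $O'\subset B(q)$.*

To see this, note that the blue piece lies in $\overline B(q)$ by (ii). It is either a whole contour or contains a cusp. In both cases $O'$ is bounded and $\partial O'$ is connected. Having no cusp, $\partial O'$ is entirely blue and so lies in that piece.

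**Step 4. No pocket can be the first.**

By Step 1 and (i), at some stage there is a pocket containing a point $p\in B(0,5)$. Consider the first stage at which the component $O''$ of $p$ is a pocket. Let $y$ be the center just added, say red. Let $O'\supset O''$ be the component of $p$ before this addition. It is not a pocket.

Every cusp on $\partial O''$ must be a tangency of $\partial B(y)$ with an earlier blue circle. Take one such cusp $v$. Then $O''\subset B(v)$, and a blue arc through $v$ borders both $O''$ and $O'$.

No earlier red circle borders $O''$. Such an arc would border $O'$ and contain a point $q\in B(v)$, contrary to (iv).

Follow $\partial B(y)$ from $v$ along $\partial O''$ until it first meets another circle, at $v'$. The boundary continues along a blue arc, so $v'$ is a cusp. The blue centers $2v-y$ and $2v'-y$ are distinct, so $1/2\le|v-v'|\le1$. Choose coordinates in which

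$$
y=(0,0),\qquad v,v'=(\cos\beta,\pm\sin\beta),\qquad \tfrac14\le\sin\beta\le\tfrac12 .
$$

The midpoint $w=(1,0)$ of this arc belongs to $O'$.

From here on we work in the configuration before $y$ is added. Move from $w$ toward $y$, and let $q$ be the first point of $\partial O'$ that is reached. It exists because $d(y)=1$. In each of two cases we find a red arc bordering $O'$ that enters $B(v)$ or $B(v')$. This contradicts (iv), because blue arcs through $v$ and $v'$ border $O'$.

*Case $q=y$.* Then $y\in\partial O$. If $y$ lies in the convex hull of the red centers touching it, two of them must be antipodal, and their arcs at $y$ are exposed. So under either alternative of (iii), $y$ is on a red exposed arc.

Since $O'$ is not a pocket, both sides of its wedge at $y$ are red. The wedge contains the direction of $w$ and has opening at most $180^\circ$. One side therefore leaves $y$ within $90^\circ$ of that direction, and it enters $B(v)$ or $B(v')$.

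*Case $q\ne y$.* Here $q\in B(v)$, so it suffices to show that an arc bordering $O'$ at $q$ is red. Suppose that it is blue, with center $x$.

If $y$ lies on a red exposed arc, (iv) gives $O'\subset B(y)$. This is false because $w\in O'$.

So by (iii), $y$ lies in the convex hull of the red centers touching it. These are at distance at least 1 from the arc $vv'$, so their directions make angles of at least $60^\circ+\beta$ with $w$. The first ones on the two sides of $w$ make angles whose sum is at most $180^\circ$. Hence both angles lie in $[60^\circ+\beta,\,120^\circ-\beta]$. In particular there is a red center in each of the rectangles

$$
[-0.3,0.3]\times[0.95,1]\qquad\text{and}\qquad[-0.3,0.3]\times[-1,-0.95].
$$

Write $x=(s,h)$, with $h\ge0$ by symmetry. It is at distance 1 from $q$, and at least 1 from $y$ and $w$. This forces $0\le s\le1$ and $\sqrt3/2\le h\le1$.

If $s>1/2$, then $|x-v|^2\le(1/2)^2+(3/4)^2<1$, although $v$ is available. So $s\le1/2$. The squared distance from $x$ to the upper red center is then at most $0.8^2+0.14^2<1$, which is impossible. ∎

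#### 3. Connectivity in a box

Let $N=\lfloor c_1\varepsilon^{-1/6}\rfloor$, where $c_1$ is a small absolute constant fixed below. We take $\varepsilon_0$ so small that $N$ is large. Consider a box $Q$ of side $8N$, its neighborhood $Q^+$ of width 1, and its *core*, the concentric square of side $2N$.

Different boxes fill at different times and influence one another. To handle this dependence, call a *test on $W$* a nonnegative supermartingale that starts at most at 1 and changes only when a particle is adsorbed in $W$.

A product of tests on disjoint sets is a test, because at most one factor changes at each step. A weighted sum of tests with total weight at most 1 is also a test. The final value of a test on a bounded set has expectation at most 1.

**Lemma 3.** *There is a test $M^Q$ on $Q^+$ such that, if its final value is less than $N^2$, the following holds. All particles in the core are connected to one another by contacts inside $Q$, except possibly those of one cluster of diameter at most $C\ln^2N$.*

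*Proof.* Use coordinates in which $Q=[-4N,4N]^2$.

*A test for nuclei.* Let $D$ count the nuclei in $Q$ other than the first particle of $Q$. Let $H\le K=K(Q^+)\le CN^2$ count the particles in $Q^+$.

The number $D$ can increase only while $Q$ contains both a particle and an available point. During that time it increases at rate at most $C\varepsilon N^2$, by (1), while $H$ increases at rate at least $1/144$, by Lemma 1(c). With $\kappa=144C\varepsilon N^2$, the process

$$
M^0=\frac{D+\kappa(K-H)}{\kappa K}
$$

is therefore a test. If $D\ge1$, then $M^0\ge c/(\varepsilon N^4)$. We choose $c_1$ so that this is at least $2N^2$.

*Colorings.* Fix an integer $1\le r\le4N-2$. Divide the frame $[-r-1,r+1)^2\setminus[-r,r)^2$ into half-open square cells of side $1/2$. Each cell holds at most one center. A *boundary coloring* $f$ specifies a color for each cell, and one extra color for nuclei.

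Given $f$, we color the particles as they arrive. A particle in the frame takes the color of its cell. A particle in $[-r,r)^2$ takes the color of the earliest particle that it touches, or the extra color if it is a nucleus.

Let $R_r=\{z\in\mathbb Z^2:|z|_\infty=r\}$. Attach each cell to a point of $R_r$ that is a corner of the unit lattice square containing the cell. Let $\mathcal F_{r,j}$ consist of those $f$ for which one can remove $j$ points from the ring $R_r$ so that the cells attached to each remaining arc have a single color. For large $N$,

$$
|\mathcal F_{r,j}|\le(8r)^j\,2^{Cj+2}\le N^{2j+1}.
$$

*A test for each site.* Fix $r$, $f$ and $z\in\mathbb Z^2$ with $|z|_\infty\le r-50$. Take δ from Lemma 2 and put $W_z=B(z,25)$. Readiness at $z$ changes only through adsorptions in $W_z$. These have rate at most $C$, by (1) and the bound on rolling.

By Lemma 1, there is therefore an absolute $b\in(0,1)$ with two properties.

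- In a δ-ready configuration with no δ-junction in $B(z,20)$, the next adsorption in $W_z$ creates one there with probability at least $b$.
- If there is such a junction, the next adsorption in $W_z$ touches both colors with probability at least $b$.

More precisely, these lower bounds hold for the ratios of the corresponding rates at every step.

Define $M_z$ as follows. It equals 1 until the configuration is first δ-ready at $z$.

1. If there is then no δ-junction in $B(z,20)$, wait for the next adsorption in $W_z$. If this creates none, set $M_z=1/(1-b^2)$ permanently.
2. If a δ-junction is present at first readiness, or is created in rule 1, set $M_z=1/(1+b)$ and wait for the next adsorption in $W_z$. If that particle touches both colors, set $M_z=0$ permanently. Otherwise set $M_z=1/(1-b^2)$ permanently.

This is a test on $W_z$, because

$$
\frac{b}{1+b}+\frac{1-b}{1-b^2}=1,\qquad\frac{1-b}{1-b^2}=\frac1{1+b}.
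$$

Each wait ends, since $B(z,20)$ contains an available point during it and eventually contains none.

Within a residue class $\alpha$ of $\mathbb Z^2$ modulo 50, the discs $W_z$ are disjoint. Let $M^{r,f,\alpha}$ be the product of the $M_z$ over that class, and put

$$
M^Q=\tfrac12M^0+\sum_{r,j}\ \sum_{f\in\mathcal F_{r,j}}\ \sum_\alpha N^{-3j-3}M^{r,f,\alpha}.
$$

The total weight is at most 1 for large $N$, so $M^Q$ is a test. Assume from now on that its final value is below $N^2$. Then $D=0$, and the final values satisfy

$$
M^{r,f,\alpha}<N^{3j+5}\qquad\text{for all } f\in\mathcal F_{r,j}. \tag{6}
$$

*Interfaces are short.* Let $\mathcal C$ be any component of the final contact graph restricted to $Q$. Color it red, and color the other particles of $Q$ blue. Call $z\in\mathbb Z^2$ an *interface point* if both colors occur in $\overline B(z,2)$.

Every open unit disc contains a center. So a lattice point that is not an interface point has a definite color, and adjacent such points have the same color.

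Suppose that $R_r$ contains $j$ interface points. Since $D=0$, some $f\in\mathcal F_{r,j}$ reproduces this coloring throughout the frame and its interior. For that $f$, no interior particle touches both colors, so each $M_z$ ends at 1 or at $1/(1-b^2)$.

By Lemma 2, it ends at the larger value for every interface point, apart from the boundedly many within distance 30 of the first particle of $Q$. Equation (6) then gives

$$
\#\{\text{interface points with }|z|_\infty\le r-50\}\le C(j+1)\ln N. \tag{7}
$$

We use (7) twice. Taking $r=4N-2$ and the trivial bound $j\le8r$ shows that there are at most $CN\ln N$ interface points with $|z|_\infty\le3N$. So some ring with $2N+50\le r\le3N$ has $j\le C\ln N$. Applied to that ring, (7) leaves at most $m=C\ln^2N$ interface points in $[-2N,2N]^2$. This holds for all components $\mathcal C$ simultaneously.

*One component dominates.* All but at most $m$ lattice rows and $m$ lattice columns of $[-2N,2N]^2$ contain no interface point. These rows and columns cross one another, so they share a color. Call $\mathcal C$ *major* if that color is red.

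At most one component is major, since two major components would have a red row in common.

Suppose that $\mathcal C$ meets the core and is not major. A path of red contacts cannot cross a blue row or column, because it would put a red center within distance 1 of a lattice point on that line. So $\mathcal C$ has diameter at most $Cm$. It is far from $\partial Q$, and is therefore a whole cluster. Its earliest particle is a nucleus, and since $D=0$ this is the first particle of $Q$.

Thus at most one non-major component meets the core. All other particles of the core belong to the major component. ∎

#### 4. Proof of Theorem 2

Place a box at each point $Nk$, $k\in\mathbb Z^2$. Call $k$ *good* if the final value of its test is below $N^2$, and *bad* otherwise.

Within a residue class modulo 9 the sets $Q^+$ are disjoint, so the corresponding tests can be multiplied. Markov's inequality gives, for every site $k$ and every finite $S\subset\mathbb Z^2$,

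$$
P(k\text{ is bad})\le N^{-2},\qquad P(\text{all sites of }S\text{ are bad})\le N^{-2|S|/81}. \tag{8}
$$

We now use the standard Peierls argument [12]. Allowing diagonal adjacency, the number of connected sets of $j$ sites that contain or surround a given site is at most $C^j$. For large $N$, (8) therefore has three consequences.

- The good sites almost surely have a unique infinite nearest-neighbor cluster $\mathcal G$.
- The diagonally connected components of $\mathbb Z^2\setminus\mathcal G$ have exponentially decaying diameters, uniformly in their location.
- $P(k\notin\mathcal G)\le CN^{-2}$. Here we use the first bound in (8) for $j\le162$ and the second for larger $j$.

The cores of adjacent boxes overlap in a rectangle containing at least $cN^2$ particles. In each good box, at most $C\ln^4N$ of these are exceptional. The major components of adjacent good boxes therefore share a particle, and those along $\mathcal G$ belong to one infinite cluster.

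By Lemma 3, any other cluster of diameter greater than $C\ln^2N$ avoids the cores of all boxes in $\mathcal G$. The sites nearest to its particles form a diagonally connected subset of $\mathbb Z^2\setminus\mathcal G$. This proves uniqueness and (b).

Finally, the expected number of particles of a core that lie outside the infinite cluster is at most

$$
C\ln^4N+CN^2P(k\notin\mathcal G)\le C\ln^4N .
$$

Since $N^{-2}\ln^4N\le C\varepsilon^{1/4}$, covering a square by cores proves (a). ∎

The proof is local, so it also covers the periodic geometry of the simulations. On a large torus of side $L$, use a grid of boxes with spacing between $N/2$ and $N$; only the constants in (8) change. With probability at least $1-C'e^{-c'L}$, the good boxes contain intersecting circuits winding in both directions. Major components are connected inside their boxes, so a cluster of particles winds in both directions as well.

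The same conclusion holds on the torus for the generalized BM of Refs. [6,8], when rolling has sufficiently large weight. Give rolling trials intensity 1 and direct trials intensity ε per unit area. The sectors used in Lemma 1 have area equal to $1/8$ of their angle, so that lemma still holds. Adsorption rates are locally bounded, and nuclei appear at rate at most ε per unit area. These are the only properties of the rates that the proof uses.

## IV. Conclusions

On the line, the chain distribution is governed by the advancing edge of the layer. Its decay length is $1/\ln E\lceil|\xi|\rceil$ for every finite σ, and the same mechanism fixes the leading departure from close packing as $\sigma\to0$.

In the plane, strong correlations produce a unique infinite cluster that contains all but a small fraction of the particles. This holds for every isotropic displacement density with small enough probability of exceeding a particle radius. The reason is that an interface between clusters has a cost proportional to its length, whatever the history of the surrounding layer.

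Our results establish only the percolating side of the transition reported in Ref. [9]. We have not proved that percolation fails at large σ, or that there is a single threshold. The constant $\varepsilon_0$ comes from a compactness argument and is not explicit, so the value $\sigma_c\simeq2.4$ remains a numerical estimate. A natural next step is to prove that the ordinary BM does not percolate at jamming.
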